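\documentclass[aps,prl,reprint,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\hh}{\hat h}
\newcommand{\gb}{\bar g}
\newcommand{\Nb}{\bar N}
\newcommand{\sib}{\bar\sigma}

\begin{document}

\title{Lorentzian quantum gravity on foliated spacetime:\\
complete renormalization group flows in $3+1$ dimensions and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asymptotic Safety calls for a renormalization group flow that exists in Lorentzian signature and links an ultraviolet fixed point to general relativity with a positive cosmological constant. The ADM formalism supplies a notion of time, but its spatial cutoffs generate Lorentz-violating couplings, and its trajectories often end at a finite scale. We construct a Lorentzian ADM flow that is finite on arbitrary backgrounds with compact slices and solve it analytically in the background Einstein-Hilbert approximation. One relation between the cutoff scales of ghosts and gravitons cancels all Lorentz-violating terms with two derivatives, for every cutoff profile. Among covariant field splits in $D\ge4$, the cancellation requires both this relation and propagators that are independent of the cosmological constant. For every $D\ge3$ the flow has exactly one non-Gaussian fixed point, with real critical exponents, and every trajectory with a classical regime extends over all scales. In $D=3+1$ the exponents are $\theta_1=4$ and $2<\theta_2<4$, with $\theta_2=14/5$ for the Litim profile. Each value of the cosmological constant occurs in the infrared, and none is driven to zero. Its decoupling from the flow holds without truncation.
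\end{abstract}

\maketitle

%--------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------
Gravity may remain a quantum field theory at arbitrarily short distances if its renormalization group (RG) flow approaches a non-Gaussian fixed point (NGFP) \cite{Weinberg}. Most evidence for this Asymptotic Safety scenario comes from the Euclidean functional RG \cite{Wetterich,Reuter}. Two further properties are needed for contact with observation. The flow has to make sense in Lorentzian signature, and trajectories with a positive cosmological constant have to reach the scale $k=0$ at which all fluctuations are integrated out.

Flows in Arnowitt-Deser-Misner (ADM) variables address the first point \cite{MRS,RS}. Biemans, Platania and Saueressig \cite{BPS,BPS2} gave all ADM fields regular propagators and evaluated the flow on a Euclidean Friedmann-Robertson-Walker (FRW) background. For $D\le3.25$ they found complete trajectories, along which a positive cosmological constant is driven to zero. In $D=3+1$ the corresponding trajectories terminate. Houthoff, Kurov and Saueressig \cite{HKS} obtained the completion numerically on $S^1\times S^3$ for two particular schemes, while the other schemes they tested do not show it. Fluctuation computations on flat space also exhibit infrared completions \cite{SW1,KSW}, and they have been carried to Lorentzian signature with a cutoff on spatial momenta \cite{SW2}.

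These flows break Lorentz symmetry, so that the running of Newton's coupling depends on the term from which it is read off. One cause is the split of the ADM fields. It has been removed in Euclidean computations by Knorr \cite{Knorr} and by Wang and Saueressig \cite{WS}. The other cause is the spatial cutoff, which is what makes the Lorentzian flow finite without adding poles in the frequency plane \cite{SW2}. Mass-like cutoffs respect the symmetry but require a separate ultraviolet renormalization \cite{Fehre,DAngelo}.

Here we remove both causes from the two-derivative background flow, keep a finite spatial cutoff, and prove that the trajectories are complete. The result holds in both signatures, on arbitrary foliated backgrounds, for general cutoff profiles and in every $D\ge3$. Its main ingredient is a sum rule for the cutoff scales, which we show to be necessary as well as sufficient. Within the class of covariant splits, Lorentz symmetry also excludes the pole in the cosmological constant that governs the infrared in \cite{BPS,HKS}.

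Several ideas are borrowed. Parametrizing the metric so that the volume is linear in the fluctuation is due to Falls \cite{Falls}. Euclidean covariant flows in which the cosmological constant decouples, with critical exponent $D$ and in part with closed-form solutions, appear in \cite{Falls,PV,GKL,KL}. Relative cutoff scales were studied in \cite{PSSW}, and cancellations between fields of opposite statistics go back to Pauli \cite{PauliVillars,Visser}. A spatial flow for scalar fields in Lorentzian signature was developed in \cite{BN}.

%--------------------------------------------------------
\section{Functional renormalization}
%--------------------------------------------------------
Let spacetime have dimension $D=d+1\ge3$ and compact slices $\Sigma$ without boundary,
\be\label{ADM}
ds^2=\eps N^2d\tau^2+\sigma_{ij}(dx^i+N^id\tau)(dx^j+N^jd\tau).
\ee
The signature is Euclidean for $\eps=1$ and Lorentzian for $\eps=-1$. We use the weight $e^{-\sqrt\eps\,\Gamma}$ with $\sqrt{-1}=i$. With $t=\ln k$, the effective average action obeys \cite{Wetterich,MRS}
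\be\label{FRGE}
\sqrt\eps\,\p_t\Gamma_k=\half\,{\rm Str}\Big[\big(\Gamma_k^{(2)}+\cR_k\big)^{-1}\p_t\cR_k\Big],
\ee
where the Lorentzian inverse is the Feynman propagator.

Our fluctuation fields are a scalar $\phi>-1$, a spatial vector $v_a$ and a symmetric matrix $s_{ab}$, with indices in an orthonormal frame of the background metric $\sib$. Set $X=s+\half\eps\,vv^T$ and $\Omega=(1+\phi)^{1/D}$, and define
\be\label{split}
\begin{split}
N&=\Omega\,e^{-\tr X/2}\,\Nb,\qquad \sigma_{ab}=\Omega^2(e^X)_{ab},\\
N^a&=\Nb^a+\Nb\,\big(e^{-(X+\tr X)/2}v\big)^a .
\end{split}
\ee
This split has three useful properties. First, the volume element is exactly linear,
\be\label{vol}
N\sqrt\sigma=(1+\phi)\,\Nb\sqrt{\sib}.
\ee
Second, each metric \eqref{ADM} with $N>0$ and $\sigma>0$ is covered exactly once. Indeed, \eqref{vol} determines $\phi$, then $\sigma$ determines $X$, the shift determines $v$, and $s=X-\half\eps vv^T$.

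Third, the split is covariant to second order. In the orthonormal frame of $\gb$ adapted to the slices, $g_{ab}=\sigma_{ab}$ and
\be
\begin{split}
g_{0a}&=\Omega^2\big(e^{(X-\tr X)/2}v\big)_a,\\
g_{00}&=\Omega^2e^{-\tr X}(\eps+v^2).
\end{split}
\ee
Introduce the traceless tensor $\hh_{ab}=s_{ab}$, $\hh_{0a}=v_a$, $\hh_{00}=-\eps\tr s$. Expanding gives $g_{\mu\nu}=\gb_{\mu\nu}+h_{\mu\nu}+Q_{\mu\nu}$ up to cubic terms, where
\be\label{hQ}
\begin{split}
h_{\mu\nu}&=\hh_{\mu\nu}+\tfrac2D\,\phi\,\gb_{\mu\nu},\\
Q_{\mu\nu}&=\half\hh_{\mu\alpha}\hh^\alpha{}_\nu+\tfrac2D\,\phi\,\hh_{\mu\nu}-\tfrac{D-2}{D^2}\,\phi^2\gb_{\mu\nu}.
\end{split}
\ee
To this order \eqref{split} coincides with the parametrization of \cite{Falls}.

Falls observed that a linear volume keeps the cosmological constant out of the classical vertices. The observation extends to the exact flow, provided that $\cR_k$ does not depend on the vacuum energy. \emph{If $\Gamma_k$ solves \eqref{FRGE} on some range of scales, then so does}
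\be\label{shift}
\Gamma_k+\delta\rho\int d\tau\,d^dx\,N\sqrt\sigma
\ee
\emph{on the same range, for every constant $\delta\rho$.} The added term is independent of $k$ and, by \eqref{vol}, has zero Hessian, so it drops out of both sides. It is also diffeomorphism invariant and background independent. Thus a single complete trajectory yields complete trajectories for all vacuum energies, with identical $n$-point vertices for $n\ge2$. The dimensionless perturbation is $\delta\rho\,k^{-D}$, so any fixed point of the couplings measured in units of $k$ has the critical exponent $D$.

%--------------------------------------------------------
\section{Projection of the flow equation}
%--------------------------------------------------------
As in \cite{BPS}, we insert the Einstein-Hilbert action into \eqref{FRGE}, set the fluctuations to zero and keep up to two derivatives of the background. The background itself is left arbitrary. With $Z_k=1/(16\pi G_k)$ and $\rho_k=2Z_k\Lambda_k$, the ansatz is
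\be\label{EH}
\Gamma^{\rm EH}_k=\int_x\Big[\rho_k+Z_k\big(\eps K_{ij}K^{ij}-\eps K^2-{}^{(d)}\!R\big)\Big].
\ee
Here $\int_x=\int d\tau\,d^dx\,N\sqrt\sigma$, and $K_{ij}$ and ${}^{(d)}\!R$ are the extrinsic and intrinsic curvatures. We discard total derivatives throughout, so that \eqref{EH} equals $\int_x(\rho_k-Z_kR)$ with $R$ the spacetime curvature. From now on measures, curvatures and derivatives belong to the background.

We use harmonic gauge, $F_\mu=\nabla^\nu h_{\mu\nu}-\half\nabla_\mu h$, and add
\be\label{gf}
Z_k\int_x\Big[\half F_\mu F^\mu+\bar C_\mu\big(-\nabla^2\delta^\mu_\nu-R^\mu{}_\nu\big)C^\nu\Big].
\ee
The two terms come from a single BRST variation. Giving them the common factor $Z_k$ is part of our ansatz.

For a linear metric split the gauge-fixed quadratic action is $\half Z_k\int_x$ of \cite{Reuter}
\be\label{lin}
\begin{split}
&-\half h^{\mu\nu}\nabla^2h_{\mu\nu}+\tfrac14h\nabla^2h\\
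&+(R-2\Lambda_k)\big(\half h_{\mu\nu}h^{\mu\nu}-\tfrac14h^2\big)+hR^{\mu\nu}h_{\mu\nu}\\
&-R^{\mu\nu}h_{\mu\alpha}h^\alpha{}_\nu-R^{\mu\alpha\nu\beta}h_{\mu\nu}h_{\alpha\beta}.
\end{split}
\ee
The tensor $Q_{\mu\nu}$ multiplies the field equations and adds $2R^{\mu\nu}Q_{\mu\nu}-(R-2\Lambda_k)Q^\mu{}_\mu$. Since $Q^\mu{}_\mu=\half h_{\mu\nu}h^{\mu\nu}-\tfrac14h^2$, the sum is
\be\label{hess}
\begin{split}
&-\half\hh^{\mu\nu}\nabla^2\hh_{\mu\nu}-R^{\mu\alpha\nu\beta}\hh_{\mu\nu}\hh_{\alpha\beta}\\
&-\tfrac{D-2}{D}\,\phi\big(-\nabla^2-\tfrac2DR\big)\phi+\tfrac{2(D-2)}{D}\,\phi\,R^{\mu\nu}\hh_{\mu\nu}.
\end{split}
\ee
Apart from $Z_k$ and a constant matrix, both Hessians therefore have the form $-\nabla^2+E$ and contain no coupling. The trace of $E$ is $(1+2/D)R$ on $\hh$ and $-2R/D$ on $\phi$. Denoting the number of components by $n$, we have
\be\label{data}
\begin{aligned}
\text{metric:}&\quad n=\half D(D+1),&\tr E&=R,\\
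\text{ghosts:}&\quad n=D,&\tr E&=-R.
\end{aligned}
\ee

The cutoff is built from the spatial part $\Delta$ of $-\nabla^2$,
\be\label{Delta}
\int_x\Phi\cdot\Delta\Phi'=\int_x\sigma^{ij}\,\nabla_i\Phi\cdot\nabla_j\Phi' .
\ee
It is essential that $\nabla_i$ is the \emph{spacetime} connection taken along the slice. It mixes ADM components through $K_{ij}$, but contains no time derivative of $\Phi$. The regulator $\cR_k$ carries the same prefactor as the Hessian and implements
\be\label{reg}
\Delta\mapsto\Delta+
\begin{cases}R_k(\Delta)&\text{for the metric},\\ R_{\kappa k}(\Delta)&\text{for the ghosts},\end{cases}
\ee
with $R_k(z)=k^2r(z/k^2)$ and a constant $\kappa>0$. The profile $r$ is any finite linear combination of decaying exponentials that is positive on $[0,\infty)$. Since $\Delta$ is of Laplace type, its heat kernel exists and is smooth even if the fiber metric is indefinite \cite{BGV}. Hence $R_k(\Delta)$ has a smooth kernel on $\Sigma\times\Sigma$. Our final formulas extend by continuity to other profiles, including Litim's $r(y)=(1-y)\Theta(1-y)$ \cite{Litim}.

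With this regulator \emph{the Lorentzian trace is finite per unit time on every background \eqref{ADM}}, before any expansion. To see this, note that $-\nabla^2+E$ is a wave operator. On a finite time interval it evolves Cauchy data boundedly in each Sobolev space. The perturbation $R_k(\Delta)$ is local in $\tau$ and bounded on all these spaces. The $j$th term of the Duhamel series is then bounded by a multiple of $(C|\tau-\tau_0|)^j/j!$, so the regulated Cauchy problem is well posed for distributional data. Any two-point function specified on an initial slice thus restricts to a distribution on $\Sigma\times\Sigma$ at equal times, where time ordering is immaterial. The trace pairs this distribution with the smooth kernel of $\p_t\cR_k$, which gives a finite number.

The full trace depends on the state \cite{BN,DAngelo}. We project on its local derivative expansion, which is that of an adiabatic vacuum. Each term is an integral over a frequency $p_0$ and a spatial momentum $p$. The integrand is rational in $p_0$, decays at least like $p_0^{-2}$, and has poles only at $p_0=\pm\omega$, where
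\be
\omega^2=p^2+R_k(p^2)>0 .
\ee
The Feynman contour can therefore be rotated term by term, which amounts to $-N^2\mapsto N^2$. The coefficients below are the same in both signatures.

%--------------------------------------------------------
\section{\texorpdfstring{$\beta$}{beta} functions}
%--------------------------------------------------------
Let $W[R_k]$ denote $(2\sqrt\eps)^{-1}{\rm Tr}\ln(-\nabla^2+E+R_k)$ minus its value at $R_k=0$. In terms of $\eta_N=-\p_t\ln Z_k$ the flow is
\be\label{flowW}
\p_t\Gamma_k=(\p_t-\eta_N\p_\zeta)\Big(W_{\rm m}[\zeta R_k]-2W_{\rm gh}[\zeta R_{\kappa k}]\Big)_{\zeta=1},
\ee
where the subscripts refer to the two lines of \eqref{data}. With $\int_p=\int d^dp/(2\pi)^d$, define
\be
u=\frac{p}{\omega}\frac{d\omega}{dp},\qquad I_j=\int_p\Big(\frac{u^j}{\omega}-\frac1p\Big).
\ee
These integrals converge for $d>1$ and scale like $k^{d-1}$. Clearly $I_0<0$, and a partial integration gives $I_1=d\,I_0$.

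Up to two derivatives, a field with $n$ components contributes
\be\label{master}
W=\int_x\Big[\frac n2\int_p(\omega-p)+n\,L+\frac14I_0\tr E\Big],
\ee
where $L$ is the result for one minimally coupled scalar. The reason is that the operator acts on the indices of $\Phi$ only through $E$ and the connection $\mathcal A_\mu$. At this order the traced coincidence limit can contain $\tr 1$, $\tr E$, $\tr\mathcal A_\mu$, $\tr\p_\mu\mathcal A_\nu$ and $\tr\mathcal A_\mu\mathcal A_\nu$. Because $\Delta$ and $\nabla^2$ contain the same connection, the result is invariant under arbitrary local changes of the frame in which $\Phi$ is expressed. We may thus choose an orthonormal frame with $\mathcal A_\mu=0$ at the point considered. The term $\tr\p_\mu\mathcal A_\nu$ vanishes as well, since Lorentz generators are traceless. What remains is $n$ times the scalar result, plus a multiple of $\tr E$. Expanding $\half\int_p\tr(\omega^2+E)^{1/2}$ for constant $E$ in flat space fixes this multiple.

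Invariance under foliation-preserving diffeomorphisms leaves four terms,
\be\label{L}
L=\eps\,c_1K_{ij}K^{ij}+\eps\,c_2K^2+c_3\,{}^{(d)}\!R+c_4\,a_ia^i ,
\ee
with $a_i=\p_i\ln N$ and all $c_j\propto k^{d-1}$. A term linear in $K$ would be a total derivative.

To find $c_1$ and $c_2$, take $\eps=N=1$, $N^i=0$ and $\sigma_{ij}=\sigma_{ij}(\tau)$. After rescaling by $\sigma^{1/4}$, a mode of fixed $p_i$ is governed by $-\p_\tau^2+M^2$ with $M^2=\omega^2+\half\dot K+\tfrac14K^2$. The WKB expansion
\be
\half{\rm Tr}\ln(-\p_\tau^2+M^2)=\int d\tau\Big[\frac M2+\frac{\dot M^2}{16M^3}+\dots\Big]
\ee
and one partial integration give the two-derivative term $(K+\dot\omega/\omega)^2/(16\omega)$. Here $\dot\omega/\omega=-uK^{ij}p_ip_j/p^2$. The angular average of the square is
\be
K^2\Big(1-\frac{2u}{d}\Big)+u^2\,\frac{K^2+2K_{ij}K^{ij}}{d(d+2)} .
\ee
On a static product background, $W$ is instead $\half\int d\tau\,{\rm Tr}_\Sigma(\omega-p)$, and the heat kernel coefficient ${}^{(d)}\!R/6$ determines $c_3$. Using $I_1=dI_0$ we obtain
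\be\label{cs}
\begin{gathered}
c_1=\frac{I_2}{8d(d+2)},\qquad c_2=\frac{I_2}{16d(d+2)}-\frac{I_0}{16},\\
c_3=-\frac1{12}\int_p\frac{\p(\omega-p)}{\p p^2}.
\end{gathered}
\ee
The value of $c_4$ will not be needed.

The Einstein-Hilbert form requires $c_1+c_2=0$, even if one allows the speed of light to be rescaled. From $\int_p(1-u)^2/\omega=I_2-(2d-1)I_0$ we find, however,
\be\label{nogo}
c_1+c_2=\frac{3\int_p(1-u)^2/\omega+(d-1)(d-3)|I_0|}{16\,d(d+2)} .
\ee
This is strictly positive for $d\ge3$. \emph{No choice of the profile removes the Lorentz violation of a single field.}

The violation can nevertheless cancel between fields. By \eqref{data} and \eqref{master}, the two-derivative part of $W_{\rm m}-2W_{\rm gh}$ has the density
\be\label{two}
\Big[\frac{D(D+1)}2-2D\kappa^{d-1}\Big]L+\frac{1+2\kappa^{d-1}}4\,I_0\,R .
\ee
The first term disappears, for all $r$ and $\zeta$, if
\be\label{sumrule}
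\boxed{\;\kappa^{D-2}=\frac{D+1}{4}\;}
\ee
\emph{Under this sum rule the two-derivative flow closes on the Einstein-Hilbert action on every foliated background.} One condition removes all three Lorentz-violating combinations in \eqref{L}. In $D=3+1$ it reads $\kappa^2=5/4$.

There is a converse for $D\ge4$. Consider any covariant split, meaning that $Q_{\mu\nu}$ is an arbitrary quadratic expression in $h_{\mu\nu}$ contracted with $\gb$. The linear and exponential metric splits are examples. \emph{If the flow with regulator \eqref{reg} closes on the Einstein-Hilbert action for all small couplings, then $\Lambda_k$ is absent from the Hessian and \eqref{sumrule} holds.}

For the proof, note that $\Lambda_k$ now gives squared masses $m_2\Lambda_k$ to the $n_2=\half D(D+1)-1$ traceless components and $m_0\Lambda_k$ to the trace, with real constants $m_2,m_0$. The two projectors are covariantly constant, so \eqref{master} applies to each block with the mass included. The curvature part of $\tr E$ on each block is a multiple of $R$. For $G_k\to0$ we have $\eta_N\to0$, and the coefficients of $\eps K_{ij}K^{ij}$ and $\eps K^2$ in the flow add up to $k^{d-1}$ times
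\be\label{defect}
n_2f(m_2\lambda)+f(m_0\lambda)-2D\kappa^{d-1}f(0).
\ee
Here $\lambda=\Lambda_k/k^2$, and $f(m^2/k^2)=k^{1-d}\p_t(c_1+c_2)$ for a scalar of fixed mass $m$.

The function $f(\mu)$ is a finite sum of integrals of rapidly decaying functions times negative powers of $\omega^2/k^2+\mu$. It is therefore analytic near $[0,\infty)$ and tends to zero as $\mu\to\infty$. Since $f(0)>0$ by \eqref{nogo}, it is not a polynomial and has infinitely many nonzero Taylor coefficients. If \eqref{defect} vanishes for small $\lambda$, then $n_2m_2^j+m_0^j=0$ for infinitely many $j$. As $n_2>1$, this forces $m_2=m_0=0$. The constant term then gives \eqref{sumrule}, which completes the proof. The splits that survive differ from \eqref{hQ} by a traceless tensor. This couples only to the traceless Ricci tensor and cannot change $\tr E$, so they all produce the same flow.

We now impose \eqref{sumrule} and set $g=G_kk^{d-1}$. Inserting \eqref{master} into \eqref{flowW} and comparing with $\int_x(\rho_k-Z_kR)$ gives $\eta_N=-g[(d-1)B_1-\eta_NB_2]$ and $8\pi\,\p_t\rho_k=k^D(DA_1-\eta_NA_2)$. Hence
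\be\label{beta}
\begin{split}
\beta_g&=(d-1+\eta_N)\,g,\qquad \eta_N=-\frac{(d-1)B_1\,g}{1-B_2\,g},\\
\beta_\lambda&=(\eta_N-2)\lambda+g\,(DA_1-\eta_NA_2).
\end{split}
\ee
With $q=p/k$ and $w=(q^2+r(q^2))^{1/2}$, the four constants are
\be\label{AB}
\begin{split}
B_1&=2\pi(D+3)\int_q\Big(\frac1q-\frac1w\Big),\\
B_2&=\pi(D+3)\int_q\frac r{w^3},\\
A_1&=2\pi D(D+1)(1-\kappa^2)\int_q(w-q),\\
A_2&=\pi D(D+1)(1-\kappa^2)\int_q\frac rw .
\end{split}
\ee
Only $\tr E$ contributes to $\eta_N$. These are the ``paramagnetic'' terms, which Nink and Reuter identified as the origin of gravitational antiscreening \cite{NR}.

%--------------------------------------------------------
\section{Fixed points and universality classes}
%--------------------------------------------------------
Since $w>q$, we have $q(w+q)<2w^2$ and thus $r/w^3<2(1/q-1/w)$. Every profile therefore satisfies
\be\label{ineq}
0<B_2<B_1 .
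\ee
At $g=0$ the only fixed point of \eqref{beta} is the Gaussian one. For $g\ne0$ a fixed point requires $\eta_N=1-d$, which is a linear equation for $g$. \emph{There is exactly one NGFP,}
\be\label{FP}
g_*=\frac1{B_1+B_2}>0,\quad \lambda_*=g_*\Big(A_1+\frac{d-1}{D}A_2\Big).
\ee
The stability matrix is triangular because $\beta_g$ does not depend on $\lambda$. Its eigenvalues are $-\theta_1$ and $-\theta_2$, with
\be\label{theta}
\theta_1=D,\qquad \theta_2=(d-1)\Big(1+\frac{B_2}{B_1}\Big).
\ee
Both exponents are real and positive. The first is the exact value implied by \eqref{shift}, and \eqref{ineq} confines the second to $d-1<\theta_2<2(d-1)$.

The lower bound improves if the regulated frequency $w$ is nondecreasing in $q$. The function $H=3q^d/w-q^{d+2}/w^3-2q^{d-1}$ vanishes at $q=0$ and $q=\infty$, and
\be
\frac{dH}{dq}=q^{d-1}\Big[\frac{(d+2)r}{w^3}-2(d-1)\Big(\frac1q-\frac1w\Big)-\frac{3qrw'}{w^4}\Big].
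\ee
Integrating over $q$ gives $(d+2)B_2\ge(d-1)B_1$, that is,
\be\label{bound}
\theta_2\ge\frac{(d-1)(2d+1)}{d+2}.
\ee
The Litim profile has $rw'=0$ and attains the bound. In $D=3+1$ all such profiles give $14/5\le\theta_2<4$. This range contains the lattice estimate $\nu^{-1}\approx3$ \cite{Hamber}.

For the Litim profile in $D=2+1$ one has $\kappa=1$, $B_1=3$, $B_2=3/4$ and $A_1=A_2=0$, so that
\be
g_*=\tfrac4{15},\quad\lambda_*=0,\quad\theta_1=3,\quad\theta_2=\tfrac54 .
\ee
In $D=3+1$ the constants are $B_1=7/(6\pi)$, $B_2=7/(15\pi)$, $A_1=-5/(12\pi)$ and $A_2=-1/(3\pi)$, and
\be
g_*=\tfrac{30\pi}{49},\quad\lambda_*=-\tfrac5{14},\quad\theta_1=4,\quad\theta_2=\tfrac{14}5 .
\ee
The sign of $\lambda_*$ differs from that in \cite{BPS}, but it depends on the scheme. For example, one may give $\hh$, $\phi$ and the ghosts three different squared cutoffs, $k^2$, $3k^2$ and $\tfrac32k^2$. Then $L$ cancels because $9+3-8\cdot\tfrac32=0$, and the volume term cancels because $9+9-8\cdot\tfrac94=0$. The weight of $I_0R/4$ in \eqref{two} changes from $7/2$ to $3$. This gives $\lambda_*=0$ with the same exponents.

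Two checks are available at $\kappa=1$. As $d\to1$, both $I_0$ and $I_2$ behave like $-1/[\pi(d-1)]$, and \eqref{cs} gives $c_1\simeq-c_2\simeq-c_3\simeq I_0/24$. The universal pole thus has Einstein-Hilbert form. Equation \eqref{two} then yields $\beta_g=(d-1)g-\tfrac{38}3g^2$, with the known one-loop coefficient \cite{Weinberg,Falls}.

The second check shows that the four-dimensional NGFP is not created by the sum rule. For $\kappa=1$ and $d=3$, \eqref{two} contributes $-\tfrac34I_0+2c$ to $Z_k$, where $c$ depends on the projection. In units of $k^2/(2\pi^2)$, the Litim profile has $(I_0,I_2,c_3)=(-\tfrac16,-\tfrac12,\tfrac1{48})$, with $\zeta$-derivatives $(-\tfrac1{15},0,\tfrac1{72})$. Each projection gives a flow of the form \eqref{beta}, with the constants listed in Table \ref{tab}. The sum rule replaces these three inequivalent flows by a single one.

\begin{table}[t]
\caption{Flow of Newton's coupling in $D=3+1$ for the Litim profile. The first three rows violate the sum rule.}
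\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
projection & $\kappa^2$ & $c$ & $\pi B_1$ & $\pi B_2$ & $\theta_2$\\ \hline
traceless $K_{ij}$ & $1$ & $c_1$ & $14/15$ & $2/5$ & $20/7$\\
flat FRW & $1$ & $-(c_1+3c_2)/2$ & $5/6$ & $3/10$ & $68/25$\\
${}^{(3)}\!R$ & $1$ & $-c_3$ & $2/3$ & $8/45$ & $38/15$\\
any & $5/4$ & absent & $7/6$ & $7/15$ & $14/5$
\end{tabular}
\end{ruledtabular}
\end{table}

%--------------------------------------------------------
\section{Phase diagrams}
%--------------------------------------------------------
The system \eqref{beta} has no singularity in $\lambda$, and
\be
\beta_g=(d-1)\,g\,\frac{1-g/g_*}{1-B_2g},\qquad g_*<\frac1{B_2}.
\ee
For $g>g_*$, lowering $k$ drives the flow into the pole $g=1/B_2$ at a finite scale. By \eqref{ineq}, $|\eta_N|\ge d-1$ wherever $g\ge g_*$. A trajectory with a classical regime, where $g>0$ and $|\eta_N|\ll1$, must therefore lie in the strip $0<g<g_*$.

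In this strip the flow can be integrated. Separation of variables, as in \cite{BR}, gives
\be\label{solg}
g_k\,(1-g_k/g_*)^{-(d-1)/\theta_2}=G_0\,k^{d-1}
\ee
with a constant $G_0>0$. The left side increases from $0$ to $\infty$ across the strip. Hence $g_k$ exists for all $0<k<\infty$ and interpolates between $G_0k^{d-1}$ and $g_*$. Along the way $1-d<\eta_N<0$, so the vacuum energy
\be\label{solrho}
\rho_k=\frac{\Lambda_0}{8\pi G_0}+\frac1{8\pi}\int_0^kd\ell\,\ell^{d}\,\big[DA_1-\eta_N(g_\ell)A_2\big]
\ee
is finite for every real integration constant $\Lambda_0$. As $k\to\infty$ the bracket tends to $DA_1+(d-1)A_2$, and $\lambda_k=8\pi g_k\rho_kk^{-D}$ tends to $\lambda_*$. As $k\to0$,
\be\label{IR}
\begin{split}
G_k&=G_0\big[1-B_1G_0k^{d-1}+O(k^{2d-2})\big],\\
\Lambda_k&=\Lambda_0\,G_k/G_0+O(k^{d+1}).
\end{split}
\ee
This establishes the main result. \emph{For every $D\ge3$, every profile and both signatures, each trajectory of \eqref{beta} with a classical regime starts at the NGFP and extends to $k=0$. These trajectories correspond one-to-one to the infrared values $G_0>0$ and $\Lambda_0\in\mathbb R$.}

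The trajectory with $\Lambda_0=0$ ends at the Gaussian fixed point and separates those with $\lambda_k\to-\infty$ from those with $\lambda_k\to+\infty$. The latter cross $\lambda=1/2$ smoothly, and their classical plateau continues to $k=0$. No saddle point is needed to guide them.

This bears on the suggestion in \cite{BPS} that a new phase with $G_k,\Lambda_k\to0$ may set in at $k^2\sim\Lambda$ and modify gravity at cosmic distances. That phase relies on a pole of the propagator at finite $\lambda$. For covariant splits with the cutoff \eqref{reg}, we have shown that such a pole is incompatible with a Lorentz-invariant flow in $D\ge4$. For the split \eqref{split} no larger truncation can bring it back, because by \eqref{shift} the running of $G_k$ is the same for every vacuum energy.

%--------------------------------------------------------
\section{Conclusions}
%--------------------------------------------------------
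We have constructed a Lorentzian ADM flow that is finite on arbitrary backgrounds with compact slices and whose two-derivative projection is exactly of Einstein-Hilbert form. It has a unique NGFP with real exponents, and all its trajectories with a classical regime are complete. Earlier foliated computations found completeness numerically, for particular dimensions, backgrounds or regulators. Here it follows from the explicit solution \eqref{solg}, \eqref{solrho}, for all $D\ge3$ and all profiles.

The decoupling \eqref{shift} is a property of the untruncated equation. The other results are derived within the background Einstein-Hilbert approximation, in harmonic gauge and with the ghost normalization \eqref{gf}. That normalization is needed to cancel the Lorentz-violating terms proportional to $\eta_N$. The sum rule does not remove such terms at higher derivative order, and we make no claim for fluctuation vertices. Completeness refers to the running couplings, as it does in \cite{BPS}, and leaves room for nonlocal or state-dependent effects on backgrounds whose curvature exceeds $k^2$. Since the real-time trace is finite before any expansion, these effects can be studied with the same regulator.

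\end{document}
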